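\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lc}[1]{\langle #1\rangle}

\begin{document}
\title{On Classifying Deep Holes of Generalized Reed-Solomon Codes
by Counting Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle \pagestyle{plain}

\begin{abstract}
A deep hole of a code is a word lying as far from the code as possible.
Cheng, Li and Zhuang found all deep holes of the generalized Reed-Solomon
codes $RS_p(D,k)$ with $p$ an odd prime and $|D|>k\geqslant\frac{p-1}{2}$.
Kaipa extended the result to all finite fields by reducing it to a theorem of
Seroussi and Roth on MDS extensions. We give a short, self-contained proof.
A deep hole yields an explicit product of polynomials that vanishes on a grid
and has degree too small to be nonzero. Hence one of its factors is zero, and
that factor tells us which deep hole we have. The proof needs only Lagrange
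interpolation and the bound on the number of roots of a polynomial.

\medskip
\noindent\textbf{Keywords:} Reed-Solomon code, deep hole, polynomial method.
\end{abstract}

\section{Introduction}
The words that a Reed-Solomon code approximates worst can be described purely
in terms of polynomial interpolation.

\begin{definition}
Let $D\subseteq\F_q$ have $n$ elements and let $1\leqslant k<n$. A
\emph{word} is a function $D\to\F_q$, and a polynomial or a rational function
without poles in $D$ \emph{generates} the word given by its values. The code
$RS_q(D,k)$ consists of the words generated by polynomials of degree less
than $k$.
\end{definition}

A generalized Reed-Solomon code is obtained by multiplying each coordinate by
a nonzero constant. This preserves Hamming distance, so it is enough to treat
$RS_q(D,k)$.

The largest distance from a word to the code is the \textit{covering radius},
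and the words at this distance are the \textit{deep holes}. By interpolation,
every word agrees with some codeword at $k$ points. The word $x^k$ agrees with
no codeword at $k+1$ points. So the covering radius is $n-k$, and
\begin{quote}
$u$ is a deep hole if and only if no polynomial of degree less than $k$ agrees
with $u$ at $k+1$ points of $D$.
\end{quote}
We call $u$ \textit{equivalent} to $f$ if $u=af+h$ on $D$, with $a\in\F_q^*$
and $h$ a polynomial of degree less than $k$. Equivalent words have the same
distance to the code.

\subsection{Related work}
Cheng and Murray \cite{CM07} conjectured that, for $D=\F_q$, every deep hole is
equivalent to $x^k$. For arbitrary $D$, Cheng, Li and Zhuang proved the
following.

\begin{theorem}[\cite{CLZ13}]\label{CLZ}
Let $p$ be an odd prime, $D\subseteq\F_p$ and
$|D|>k\geqslant\frac{p-1}{2}$. The deep holes of $RS_p(D,k)$ are the words
equivalent to $x^k$ or to $\frac{1}{x-\delta}$ with $\delta\in\F_p\setminus D$.
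\end{theorem}

Their proof adds the points of $D$ one at a time. It evaluates determinants for
a base case and three inductive cases, and applies two theorems on restricted
sumsets, one of them due to Dias da Silva and Hamidoune \cite{SH94}.

The simplest earlier proof we know is that of Kaipa \cite{Kaipa17}, which works
over every finite field. He identifies the syndromes of deep holes with the
columns that extend the dual code to a longer maximum distance separable (MDS)
code. He then quotes the next theorem, and converts syndromes back into words.
We give the statement for odd $q$, following \cite{Kaipa17}.

\begin{theorem}[Seroussi and Roth \cite{SR86}]\label{SR}
Let $q$ be odd, $D\subseteq\F_q$ and
$2\leqslant\ell\leqslant|D|-\frac{q-1}{2}$. The columns
$(1,\alpha,\ldots,\alpha^{\ell-1})^T$, $\alpha\in D$, and one further column
$g$ generate an MDS code if and only if $g$ is a nonzero multiple of
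$(0,\ldots,0,1)^T$ or of $(1,\delta,\ldots,\delta^{\ell-1})^T$ with
$\delta\in\F_q\setminus D$.
\end{theorem}

This theorem contains the whole difficulty of the classification. Its original
proof, as we recall it, treats $\ell=3$ separately and then proceeds by
induction on $\ell$. Zhang and Wan \cite{ZW20} gave a more direct form of the
reduction for $D=\F_q$, and they also quote the theorem.

In 2026, Chen and Huang \cite{CH26} settled the Cheng-Murray conjecture for
$q>19683$, and Fang \cite{Fang26} settled it for all $q$, in both cases with
the necessary exceptions in characteristic two. Both papers rely on
\cite{Kaipa17} for $k\geqslant\lfloor\frac{q-1}{2}\rfloor$. Further recent
classifications are due to Fan \cite{Fan26}.

\subsection{Our result}
We prove Theorem \ref{CLZ} directly. Primality plays no role in the argument,
so we state it for every odd $q$.

\begin{theorem}\label{mainthm}
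Let $q$ be an odd prime power, $D\subseteq\F_q$ and
$n=|D|>k\geqslant\frac{q-1}{2}$. A word is a deep hole of $RS_q(D,k)$ if and
only if it is equivalent to
\[
x^k\qquad\text{or}\qquad\frac{1}{x-\delta}\quad
\text{for some }\delta\in\F_q\setminus D.
\]
\end{theorem}

A few more lines handle characteristic two.

\begin{theorem}\label{eventhm}
Let $q$ be even, $D\subseteq\F_q$ and
$n=|D|>k\geqslant\max\{1,\frac q2-1\}$. The deep holes of $RS_q(D,k)$ are the
words listed in Theorem \ref{mainthm} and, when $n=k+3$, the words equivalent
to $x^{k+1}+\sigma x^k$, where $\sigma=\sum_{\alpha\in D}\alpha$.
\end{theorem}

Both statements appear in \cite{Kaipa17}; our contribution is the proof. It
uses neither Theorem \ref{SR} nor any sumset theorem. It has no determinants
and no induction on the length or dimension of the code. A single degree count
replaces all of these.

The ingredients have known sources. The criterion in Section \ref{criterion} is
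a form of Kaipa's syndrome criterion \cite[Proposition 1]{Kaipa17}, written as
a linear functional as in \cite{CH26}. Multiplying over all possible values of
an expression, with a Vandermonde factor to keep the variables distinct, is the
device of Alon, Nathanson and Ruzsa \cite{ANR96}. Geometrically, the product we
use comes from the tangent function of an arc, which originates with Segre
\cite{Segre55} and is central in \cite{Ball12} and \cite{Fang26}. The step we
have not found in earlier work is to regard this product as a polynomial in the
points of tangency and to read the classification from its factors.

Section 2 records two standard facts. Section 3 defines the product.
Sections 4 and 5 prove Theorems \ref{mainthm} and \ref{eventhm}.

\section{Preliminaries}
If $n=k+1$, every word outside the code is generated by a polynomial of degree
exactly $k$, and so is equivalent to $x^k$. From now on, unless stated
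otherwise, we assume that
\[
m:=n-k-2\geqslant0.
\]

\subsection{A criterion for deep holes}\label{criterion}
Words are multiplied pointwise. For a word $f$, let $\lc{f}$ be the coefficient
of $x^{n-1}$ in the unique polynomial of degree less than $n$ that generates
$f$. The map $f\mapsto\lc{f}$ is linear.

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(i)] If $u$ is a deep hole and $T\subseteq D$ has $m+1$ elements, then
$\lc{u\prod_{\alpha\in T}(x-\alpha)}\neq0$.
\item[(ii)] If $\lc{fx^j}=0$ for $0\leqslant j\leqslant m$, then $f$ is
generated by a polynomial of degree at most $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $g$, of degree at most $k$, interpolate $u$ at the $k+1$ points of
$D\setminus T$. As $u$ is a deep hole, $\deg g=k$. So
$g\prod_{\alpha\in T}(x-\alpha)$ has degree exactly $n-1$, and it generates
$u\prod_{\alpha\in T}(x-\alpha)$.

(ii) If $f$ is generated by a polynomial of degree $d$ with $k<d<n$, then
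$j=n-1-d$ lies between $0$ and $m$, and $\lc{fx^j}\neq0$. \qed
\end{proof}

\subsection{Polynomials vanishing on a grid}
The second fact is the root bound in several variables; see
\cite[Lemma 2.1]{Alon99}. Appendix A recalls its proof.

\begin{proposition}\label{grid}
A polynomial in $\F_q[t_1,\ldots,t_m]$ that vanishes on $D^m$ and has degree
less than $n=|D|$ in each variable is the zero polynomial.
\end{proposition}

\section{Construction of the auxiliary polynomial}
Fix a deep hole $u$ and variables $t_1,\ldots,t_m$. We apply $\lc{\cdot}$ to an
expression involving the $t_i$ by applying it to the coefficient of each
monomial in the $t_i$. Put
\[
Q=\prod_{i=1}^m(x-t_i),\qquad A=\lc{uxQ},\qquad B=\lc{uQ}.
\]
Then $A,B\in\F_q[t_1,\ldots,t_m]$ are symmetric and have degree at most one in
each variable. For $z\in\F_q$, and also for $z=t_i$, linearity gives
\begin{equation}\label{pencil}
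A-zB=\lc{u\,(x-z)\,Q}.
\end{equation}
Our auxiliary polynomial is
\[
R=B\cdot\prod_{\delta\in\F_q\setminus D}(A-\delta B)
   \cdot\prod_{i=1}^m(A-t_iB)
   \cdot\prod_{1\leqslant i<j\leqslant m}(t_i-t_j).
\]
Empty products equal $1$. For $m=0$, the polynomials $A,B,R$ are constants and
$D^m$ is a single point.

The factor $B$ will account for $x^k$, and the factor $A-\delta B$ for
$\frac{1}{x-\delta}$. The following example, which is not needed for the proof,
shows what happens just outside the range of Theorem \ref{mainthm}.

\medskip
\noindent\textbf{Example 1.} Let $q=7$, $k=2$ and $D=\{1,2,3,4,5\}$, so that
$m=1$; write $t=t_1$. The word $u=(0,0,2,5,3)$ is one of the additional deep
holes found in \cite[Example 1]{CLZ13}. Here $\lc{u}=3$, $\lc{ux}=2$ and
$\lc{ux^2}=1$. Thus $A=1-2t$, $B=2-3t$, and
\[
R=(2-3t)(1-2t)(3-5t)(1-4t+3t^2)=\prod_{\alpha=1}^{5}(t-\alpha).
\]
This polynomial vanishes on $D$, but its degree equals $n$, which is just
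enough for it to be nonzero.

\section{Proof of Theorem \ref{mainthm}}
We show that $R$ is zero and then interpret its factors. The two lemmas hold in
every characteristic.

\begin{lemma}\label{vanish}
If $q\leqslant 2k+2$, then $R=0$.
\end{lemma}
\begin{proof}
We first check that $R$ vanishes at every $\tau=(\tau_1,\ldots,\tau_m)\in D^m$.
This is clear if two coordinates coincide or if $B(\tau)=0$. Otherwise put
$z=A(\tau)/B(\tau)$. By \eqref{pencil},
\[
\lc{u\,(x-z)(x-\tau_1)\cdots(x-\tau_m)}=0.
\]
By Proposition \ref{prop}(i), either $z\notin D$ or $z=\tau_i$ for some $i$.
In the first case the factor $A-\delta B$ with $\delta=z$ vanishes at $\tau$,
and in the second the factor $A-t_iB$ does.

Adding the contributions of the four parts of $R$, its degree in any one
variable is at most
\[
1+(q-n)+(m+1)+(m-1)=n+(q-2k-3)<n.
\]
Proposition \ref{grid} now gives $R=0$. \qed
\end{proof}

\begin{lemma}\label{factor}
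If $B=0$, then $u$ is equivalent to $x^k$. If $A=\delta B$ with
$\delta\in\F_q\setminus D$, then $u$ is equivalent to $\frac{1}{x-\delta}$.
\end{lemma}
\begin{proof}
Let $w=1$ in the first case and $w=x-\delta$ in the second, so that
$\lc{uwQ}=0$. For $0\leqslant j\leqslant m$, the coefficient of
$t_1\cdots t_{m-j}$ in $\lc{uwQ}$ is $\pm\lc{uwx^j}$. By Proposition
\ref{prop}(ii), $u=g/w$ on $D$ for a polynomial $g$ of degree at most $k$.
Hence $u=ax^k+h$ or $u=\frac{a}{x-\delta}+h$, respectively, with $a\in\F_q$ and
$\deg h<k$. Since $u$ is not a codeword, $a\neq0$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{mainthm}]
For any $n>k$ the listed words are deep holes. Indeed, if $\deg h<k$, then
$x^k-h$ and $1-(x-\delta)h$ are nonzero polynomials of degree at most $k$, so
neither has $k+1$ roots.

Conversely, let $u$ be a deep hole. The case $n=k+1$ was settled in Section 2,
so let $m\geqslant0$. By Lemma \ref{vanish}, some factor of $R$ is the zero
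polynomial. If it is $B$ or $A-\delta B$, Lemma \ref{factor} finishes the
proof. Otherwise it is $A-t_iB$ for some $i$. Differentiating, we get
\[
0=\frac{\partial}{\partial t_i}(A-t_iB)
 =\frac{\partial}{\partial t_i}
  \Bigl\langle u\,(x-t_i)^2\prod_{j\neq i}(x-t_j)\Bigr\rangle=-2B.
\]
As $q$ is odd, $B=0$, and Lemma \ref{factor} applies again. \qed
\end{proof}

\section{Proof of Theorem \ref{eventhm}}
\begin{proof}
We have $q\leqslant2k+2$, and the preceding proof used the parity of $q$ only
in its last sentence. So we need only consider a deep hole $u$ with $A=t_iB$
and $B\neq0$.

\noindent\textbf{Case 1: $m\geqslant2$.} By symmetry, $A=t_1B=t_2B$. This
forces $B=0$, so the case does not occur.

\noindent\textbf{Case 2: $m=1$, that is, $n=k+3$.} In characteristic two,
$A-t_1B=\lc{ux^2}+\lc{u}t_1^2$, so $\lc{u}=\lc{ux^2}=0$. The first equation
gives $u=ax^{k+1}+bx^k+h$ with $\deg h<k$, and then $a=\lc{ux}=B\neq0$. The
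word $x^n$ is generated by $x^n-\prod_{\alpha\in D}(x-\alpha)$, so
$\lc{x^n}=\sigma$. The second equation therefore reads $a\sigma+b=0$, and $u$
is equivalent to $x^{k+1}+\sigma x^k$.

It remains to see that this word is a deep hole when $n=k+3$. If
$x^{k+1}+\sigma x^k-h$, with $\deg h<k$, had $k+1$ roots in $D$, they would sum
to $\sigma$. The other two points of $D$ would then sum to zero, which is
impossible for distinct elements in characteristic two. \qed
\end{proof}

\section{Concluding Remarks}
The classification of Cheng, Li and Zhuang, together with Kaipa's extension of
it, follows from the single identity $R=0$. The lower bound on $k$ is used only
to make the degree of $R$ less than $n$ in each variable, and Example 1 shows
that this count cannot be improved in general. For smaller $k$, the polynomial
$R$ still vanishes on $D^m$. It would be interesting to know whether this can
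shorten the proofs in \cite{CH26,Fang26} for $D=\F_q$.

\appendix
\section{Proof of Proposition \ref{grid}}
\begin{proof}
The claim is trivial for $m=0$. For $m\geqslant1$, write the polynomial as
$\sum_{j<n}c_j(t_1,\ldots,t_{m-1})\,t_m^j$. Substituting any point of $D^{m-1}$
leaves a polynomial in $t_m$ of degree less than $n$ with $n$ roots, which must
be zero. So every $c_j$ vanishes on $D^{m-1}$, and is zero by induction on the
number of variables. \qed
\end{proof}

\end{document}
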